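\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{coro}[subsection]{Corollary}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{defi}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[subsection]{Remark}
\newtheorem{exam}[subsection]{Example}
\newtheorem{nota}[subsection]{Notations}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cR{{\mathcal R}}
\def\ra{\rightarrow}

\title[Rational and hyperbolic leaves]
{Rational and hyperbolic leaves on compact threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct compact complex threefolds with nonsingular foliations
by curves whose leaves are rational on one nonempty open set,
parabolic on a second and hyperbolic on a third.
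\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sect:introduction}

For a nonsingular holomorphic foliation on a compact connected K\"ahler
manifold, a single leaf determines the nature of almost all the others:
\begin{itemize}
\item if one leaf is compact with finite holonomy, then all leaves are
compact (Pereira \cite{pereira});
\item if the leaves are curves and one of them is hyperbolic, then all
leaves outside a pluripolar set are hyperbolic
(Brunella \cite{br-psh}, \cite{br-unif}).
\end{itemize}
In codimension one the first statement holds without the K\"ahler
hypothesis \cite{br-stab}. In higher codimension, compact leaves on a
non-K\"ahler manifold can degenerate to noncompact ones along a thin
set (see \cite{br-unif}, \cite{ivash} and Example~\ref{exam:linear}).
This leaves the problem of whether the two statements hold for the
{\em general} leaf on an arbitrary compact complex manifold.

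We show that neither does: both can fail on a nonempty open subset of a
threefold (see Section~\ref{sect:gen} for precise statements). To our
knowledge, no such example was known in any dimension. We also find a
compact fourfold whose rational curves fill a nonempty open set which is
not dense.

\section{Generalities}
\label{sect:gen}

All foliations are holomorphic and nonsingular. A subset is
{\em saturated} if it is a union of leaves; the saturation of an open set
is open. A one-dimensional leaf is {\em rational}, {\em parabolic} or
{\em hyperbolic} if its universal cover is $\P^1$, $\C$ or the disc,
respectively. A {\em foliated threefold} is a complex manifold of
dimension three with a foliation by curves. For a surface $Y$, open
subsets of $Y\times\P^1$ will always be foliated by the fibers of the
projection to $Y$.

\begin{nota}
\label{nota:model}
Put $Z:=\P^2\times\P^1$, with coordinates $u=[u_1:u_2:u_3]$ and
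$x\in\C\cup\{\infty\}$. Let $e_1,e_2,e_3\in\P^2$ be the coordinate
points. The curves
\begin{align*}
\Theta &:=(\{e_1\}\times\P^1)\cup(\{u_3=0\}\times\{0\}),\\
\Theta'&:=(\{e_3\}\times\P^1)\cup(\{u_1=0\}\times\{\infty\})
\end{align*}
are disjoint. They are preserved by $\tau$ and exchanged by $\iota$, where
$$
\tau(u,x)=([4u_1:2u_2:u_3],\,x/2),\qquad
\iota(u,x)=([u_3:u_2:u_1],\,1/x).
$$
\end{nota}

\begin{exam}
\label{exam:linear}
The quotient of $Z\setminus(\Theta\cup\Theta')$ by $\tau$ is a compact
foliated threefold (by Lemmas~\ref{lemm:quot} and \ref{lemm:prod} below).
The leaves over $\{u_1u_3\neq0\}$ are rational, while the leaf over a
general point of $\{u_1u_3=0\}$ is $\C$. Here all noncompact leaves lie
in a divisor.
\end{exam}

\begin{theo}
\label{thm:main}
For every $n\ge1$ there exist a compact connected foliated threefold $X$
and nonempty saturated open subsets $U_0,\ldots,U_n\subset X$ such that
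every leaf in $U_j$ is biholomorphic to the complement of $j$ points
in $\P^1$. In particular, for $n\ge3$,
\begin{itemize}
\item the leaves in $U_0$ are rational, hence compact with trivial holonomy;
\item the leaves in $U_1$ and $U_2$ are noncompact and parabolic;
\item the leaves in $U_3$ are noncompact and hyperbolic.
\end{itemize}
\end{theo}

\begin{coro}
\label{coro:codim}
For $d,c\ge1$ the following are equivalent:
\begin{itemize}
\item for every foliation of dimension $d$ and codimension $c$ on a
compact connected complex manifold which has a compact leaf with finite
holonomy, the union of the compact leaves is dense;
\item $c=1$.
\end{itemize}
\end{coro}

\begin{proof}
By \cite{br-stab}, if a transversely holomorphic foliation of complex
codimension one on a compact connected manifold has a compact leaf with
finite holonomy, then all its leaves are compact. This covers $c=1$.
For $c\ge2$ take $X\times\P^{d-1}\times\P^{c-2}$, with leaves
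$L\times\P^{d-1}\times\{{\rm pt}\}$, where $L$ runs over the leaves of $X$.
\end{proof}

Thus the dimension of $X$ in Theorem~\ref{thm:main} cannot be lowered.

\section{Klein combinations}
\label{sect:klein}

We need two operations: quotients by cyclic groups, and sums along the
curve $\Theta$. The first rests on a familiar property of
attractor--repeller pairs. The second is an analog of Kato's Klein
combination along lines in $\P^3$ \cite{kato}. The sets we remove are
modeled on the balanced thickenings of Kapovich, Leeb and Porti \cite{KLP}
(see also \cite{GW} and \cite{MO}).

\begin{defi}
\label{defi:pair}
Let $g$ be a homeomorphism of a compact Hausdorff space $M$. Two disjoint
compact invariant subsets $\cA,\cR\subset M$ form a {\em north--south
pair} $(\cA,\cR)$ for $g$ if, for all compact $C\subset M\setminus\cR$
and $C'\subset M\setminus\cA$,
$$
g^k(C)\cap C'=\emptyset\quad\text{for } k\gg0.
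$$
\end{defi}

Equivalently, every neighborhood of $\cA$ contains $g^k(C)$ for $k\gg0$.
Note that $(\cA,\cR)$ is a north--south pair for $g$ if and only if
$(\cR,\cA)$ is one for $g^{-1}$.

\begin{lemm}
\label{lemm:quot}
If $(\cA,\cR)$ is a north--south pair for $g$, then the action of $\Z$ on
$\Omega:=M\setminus(\cA\cup\cR)$ by powers of $g$ is free, properly
discontinuous and cocompact.
\end{lemm}

\begin{proof}
Taking $C=C'\subset\Omega$ gives proper discontinuity. Stabilizers are
then finite, hence trivial. Let $N$ be a compact neighborhood of $\cA$
disjoint from $\cR$. For $z\in\Omega$ we have $g^k(z)\in N$ for $k\gg0$
and $g^k(z)\notin N$ for $k\ll0$. Hence the orbit of $z$ meets
$N\setminus g({\rm int}\,N)$, which is a compact subset of $\Omega$.
\end{proof}

\begin{lemm}
\label{lemm:prod}
Let $\sigma$ be a homeomorphism of a compact Hausdorff space $M$ with
north--south pairs $(\{\omega\},K^+)$ and $(K^-,\{\alpha\})$, where
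$\alpha\neq\omega$. Then
$$
\cA=(\{\omega\}\times\P^1)\cup(K^-\times\{0\}),\qquad
\cR=(\{\alpha\}\times\P^1)\cup(K^+\times\{\infty\})
$$
form a north--south pair for $g(y,x)=(\sigma(y),x/2)$ on $M\times\P^1$.
\end{lemm}

\begin{proof}
The two sets are compact and invariant. They are disjoint since
$\omega\notin K^+$ and $\alpha\notin K^-$. The complement of $\cR$ is
covered by the open sets
$$
(M\setminus K^+)\times\P^1\quad\text{and}\quad
(M\setminus\{\alpha\})\times\C,
$$
so we may assume that the compact set $C$ lies in one of them. Then
$g^k(C)$ eventually lies in any given neighborhood of
$\{\omega\}\times\P^1$, respectively of $K^-\times\{0\}$.
\end{proof}

Applied to the diagonal matrix ${\rm diag}(4,2,1)$ on $\P^2$, with
$\omega=e_1$ and $\alpha=e_3$, this shows that $(\Theta,\Theta')$ is a
north--south pair for $\tau$.

\begin{defi}
\label{defi:handle}
A {\em handle} in a foliated threefold $X$ is a holomorphic open embedding
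$h\,:\,V\ra X$ of a neighborhood $V$ of $\Theta$ in $Z$ which respects the
foliations.
\end{defi}

The function
$$
r(u,x):=\frac{|u_2|^2|x|^2+|u_3|^2(1+|x|^2)}{|u_2|^2+|u_1|^2(1+|x|^2)}
$$
defines a continuous map $Z\ra[0,\infty]$, with
$$
r^{-1}(0)=\Theta,\qquad r^{-1}(\infty)=\Theta',\qquad r\circ\iota=1/r.
$$
Given $V$, choose $m$ so large that $\tau^m(\{r\le2\})\subset V$ and put
$$
\rho:=r\circ\tau^{-m},\qquad \psi:=\tau^m\circ\iota\circ\tau^{-m}.
$$
Then $\{\rho\le2\}$ is a compact subset of $V$ and
$\rho\circ\psi=1/\rho$. The involution $\psi$ is the product of an
automorphism $\bar\psi$ of $\P^2$ fixing $e_2$ and an automorphism
of $\P^1$.

\begin{prop}
\label{prop:sum}
Let $h_i\,:\,V\ra X_i$, $i=1,2$, be handles in compact foliated
threefolds. Glue the manifolds
$$
X_i^\circ:=X_i\setminus h_i(\{\rho\le1/2\})
$$
by identifying $h_1(z)$ with $h_2(\psi(z))$ whenever $1/2<\rho(z)<2$.
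Then
\begin{itemize}
\item the result is a compact foliated threefold;
\item for $u$ close to $e_2$, the sets
$\{x\in\P^1\,:\,\rho(u,x)\le t\}$, $1/2\le t\le2$, are closed discs
with center $0$ and finite positive radii, strictly increasing in $t$.
\end{itemize}
\end{prop}

\begin{proof}
The gluing map is a biholomorphism of open subsets respecting the
foliations. Its graph is the intersection of $X_1^\circ\times X_2^\circ$
with the compact set
$$
\{(h_1(z),h_2(\psi(z)))\,:\,1/2\le\rho(z)\le2\}.
$$
So the graph is closed and the glued space is Hausdorff. It is covered by
the two compact sets $X_i\setminus h_i(\{\rho<1\})$.

For $u_2\neq0$, the function $\rho(u,x)$ is a strictly increasing
fractional linear function of $|x|^2$. Since $\rho(e_2,0)=0$ and
$\rho(e_2,\infty)=\infty$, we have $\rho(u,0)<1/2$ and
$\rho(u,\infty)>2$ for $u$ close to $e_2$. This gives the second claim.
\end{proof}

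The same operation can be performed simultaneously along finitely many
handles in $X_1$ with disjoint images.

\section{Construction}
\label{sect:const}

In Example~\ref{exam:linear} the noncompact leaves form a thin set because
$K^+$ and $K^-$ are lines. We replace the linear map by the H\'enon map
$$
f(z,w)=(z^2+w/8,\,z),\qquad f^{-1}(z,w)=(w,\,8(z-w^2)),
$$
for which $K^+$ has interior points. We compactify it by a space of
sequences, following Hubbard, Papadopol and Veselov \cite{HPV}. Compact
surfaces and threefolds were attached to polynomial automorphisms by
Dloussky--Oeljeklaus \cite{DO} and Oeljeklaus--Renaud \cite{OR}.

In homogeneous coordinates $[z:w:t]$,
$$
f=[z^2+wt/8:zt:t^2],\qquad f^{-1}=[wt:8(zt-w^2):t^2].
$$
Put $a=[0:1:0]$, $b=[1:0:0]$ and $L_\infty=\{t=0\}$. The map $f$ is
holomorphic outside $a$ and contracts $L_\infty\setminus\{a\}$ to $b$.
Its differential at $b$ is nilpotent, so $b$ has an open neighborhood $B$
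such that $a\notin\bar B$, $f(\bar B)\subset B$ and $f^k\ra b$ uniformly
on $\bar B$. The same holds for $f^{-1}$, with $a$ and $b$ exchanged; let
$A$ be the corresponding neighborhood of $a$.

\begin{lemm}
\label{lemm:surface}
There exist a smooth complex surface $Y$, a compact Hausdorff space
$\bar Y=Y\sqcup\{\alpha,\omega\}$, a continuous map
$\pi\,:\,\bar Y\ra\P^2$ and a homeomorphism $\sigma$ of $\bar Y$
such that
\begin{itemize}
\item $\pi$ is biholomorphic over $P:=\P^2\setminus\{a,b\}$, so that we
may view $P$ as an open subset of $Y$;
\item $\sigma$ restricts to an automorphism of $Y$, and
$\pi\circ\sigma^k=f^k$ on $P$ for all $k\in\Z$;
\item $(\{\omega\},K^+)$ and $(K^-,\{\alpha\})$ are north--south pairs
for $\sigma$, where $K^+$ (resp.\ $K^-$) is the set of points whose orbit
misses $\pi^{-1}(B)$ (resp.\ $\pi^{-1}(A)$).
\end{itemize}
\end{lemm}

\begin{proof}
Embed $\C^2$ into $(\P^2)^{\Z}$ by $y\mapsto(f^k(y))_{k\in\Z}$ and let
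$\hat Y$ be the closure of the image. It is compact and invariant under
the shift $\sigma(y)_k=y_{k+1}$. Put $\pi(y)=y_0$. For $y\in\hat Y$ we
have $y_{k+1}=f(y_k)$ if $y_k\neq a$, and $y_{k-1}=f^{-1}(y_k)$ if
$y_k\neq b$. Hence a sequence in $\hat Y\setminus\C^2$ lies in
$L_\infty$, and is either
$$
\alpha:=(\ldots,a,a,\ldots),\qquad \omega:=(\ldots,b,b,\ldots),
$$
or is equal to $a$ for $k\ll0$ and to $b$ for $k\gg0$. All three cases
occur, the first two as limits of shifts of the third.

Thus $Y':=\hat Y\setminus\{\alpha,\omega\}$ is covered by $\C^2$ and the
open sets
$$
Y'_k:=\{y\in\hat Y\,:\,y_{-k}\in A,\ y_k\in B\},\qquad k\ge1.
$$
On $Y'_k$ the coordinates $y_i$ with $|i|>k$ are holomorphic functions of
$y_{-k}$ or $y_k$. So the projection to the remaining coordinates
identifies $Y'_k$ with an open subset of a projective surface, the
closure of $\C^2$ in $(\P^2)^{2k+1}$. These charts make $Y'$ a reduced
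complex surface, on which $\sigma$ is an automorphism. All $f^k$ are
holomorphic on $P$, so $\pi$ is biholomorphic over $P$.

Let $Y\ra Y'$ be the minimal resolution of the normalization. This map is
proper, it is an isomorphism over $P$, and $\sigma$ lifts to $Y$ by
uniqueness. Add $\alpha$ and $\omega$ to $Y$, with the preimages of their
neighborhoods in $\hat Y$ as neighborhoods. We obtain a compact Hausdorff
space $\bar Y$, to which $\pi$ and $\sigma$ extend.

The set $B':=\pi^{-1}(\bar B)$ is compact and
$\sigma(B')\subset\pi^{-1}(B)$. A point of
$\bigcap_{k\ge0}\sigma^k(B')$ has all its coordinates in $\bar B$, hence
in $\bigcap_{k\ge0}f^k(\bar B)=\{b\}$. So the compact sets $\sigma^k(B')$
decrease to $\{\omega\}$. The complement of $K^+$ is the increasing union
of the open sets $\sigma^{-k}(\pi^{-1}(B))$, and each of its compact
subsets is eventually mapped into $B'$. Therefore $(\{\omega\},K^+)$ is a
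north--south pair. The same argument applies to $\sigma^{-1}$, $\alpha$
and $K^-$.
\end{proof}

By Lemmas~\ref{lemm:quot} and \ref{lemm:prod}, the quotient $X_0$ of
$$
\Omega:=(Y\times\P^1)\setminus
\big((K^-\times\{0\})\cup(K^+\times\{\infty\})\big)
$$
by $g(y,x)=(\sigma(y),x/2)$ is a compact foliated threefold.

\begin{lemm}
\label{lemm:block}
There exist a handle $h_0\,:\,V\ra X_0$ and a point $x_*\in\P^1$ with the
following property. For $u$ close to $e_2$, the map $x\mapsto h_0(u,x)$,
defined on $V_u:=\{x\,:\,(u,x)\in V\}$, extends to a biholomorphism from
$\P^1\setminus\{x_*\}$ onto a leaf $L_u$, and
$$
L_u\cap h_0(V)=h_0(\{u\}\times V_u).
$$
\end{lemm}

\begin{proof}
Put $q=(1/3,0)\in\C^2$ and let $\|\cdot\|$ be the maximum norm. For
$\|y\|\le1/2$ we have
$$
\|f(y)\|\le\|y\|,\qquad \|f^2(y)\|\le\tfrac58\|y\|.
$$
So $f^k\ra0$ uniformly near $q$. Next, $f^{-1}(q)=(0,8/3)$ lies in the
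open set $\{|w|>\max(|z|,2)\}$, on which
$$
|8(z-w^2)|\ge4|w|^2.
$$
This set is therefore stable under $f^{-1}$, and $f^{-k}\ra a$ uniformly
near $q$. It follows that $q$ has a neighborhood
$$
O\subset K^+\setminus K^-.
$$
For $y\in O$ the fiber of $\Omega$ over $y$ is $\{y\}\times\C$. Since $y$
is not periodic, this fiber maps biholomorphically onto a leaf of $X_0$.

The set $Q:=\{0,a,b\}\cup\{f^k(q)\,:\,k\neq0\}$ is countable and closed,
and does not contain $q$. Choose a line $\ell\subset\P^2$ through $q$
which misses $Q$, and a compact neighborhood $N\subset P$ of $\ell$ which
misses $Q$. By uniform convergence we can shrink $O$ so that
\begin{equation}
\label{eqn:once}
\sigma^k(O)\cap N=\emptyset\quad\text{for all } k\neq0.
\end{equation}

Let $p=\ell\cap L_\infty$. Then $\pi(\sigma^k(p))$ is equal to $b$ for
$k>0$ and to $a$ for $k<0$. Hence $p\notin K^+\cup K^-$, and
$\sigma^k(p)\notin\ell$ for $k\neq0$. Thus the compact curve
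$$
\Theta_0:=(\{p\}\times\P^1)\cup(\ell\times\{1\})
$$
lies in $\Omega$ and is disjoint from $g^k(\Theta_0)$ for all $k\neq0$.
By proper discontinuity, it has an open neighborhood
$V_0\subset\Omega\cap(N\times\P^1)$ which embeds into $X_0$.

Choose $\gamma_0\in{\rm PGL}_3(\C)\times{\rm PGL}_2(\C)$ sending
$e_1,e_2\in\P^2$ to $p,q$, and $0\in\P^1$ to $1$. Then
$\gamma_0(\Theta)=\Theta_0$. Put $V=\gamma_0^{-1}(V_0)$, let $h_0$ be the
composition of $\gamma_0$ with the quotient map, and let $x_*\in\P^1$ be
the point sent to $\infty$. The last assertion of the lemma follows from
\eqref{eqn:once}.
\end{proof}

Clearly, the lemma remains true if $V$ is replaced by a smaller
neighborhood of $\Theta$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We attach copies of $X_0$ to $Z$. Each copy will make one puncture in an
open set of leaves.

Fix distinct points $q_0,\ldots,q_n\in\P^2$. For $1\le i\le j\le n$ choose
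\begin{itemize}
\item distinct lines $\ell_{ij}\subset\P^2$, with $q_j\in\ell_{ij}$ and
$q_k\notin\ell_{ij}$ for $k\neq j$;
\item points $p_{ij}\in\ell_{ij}\setminus\{q_j\}$ lying on none of the
other lines;
\item distinct points $x_{ij}\in\C$.
\end{itemize}
Let $\gamma_{ij}\in{\rm PGL}_3(\C)\times{\rm PGL}_2(\C)$ send $e_1,e_2$
to $p_{ij},q_j$, and $0$ to $x_{ij}$. The curves
$$
\Theta_{ij}:=\gamma_{ij}(\Theta)
=(\{p_{ij}\}\times\P^1)\cup(\ell_{ij}\times\{x_{ij}\})
$$
are pairwise disjoint, and $\Theta_{ij}$ misses $\{q_k\}\times\P^1$ for
$k\neq j$. Their complement in $Z$ is connected; choose in it a path
$\delta$ through all the points $(q_j,\infty)$.

Shrink the set $V$ of Lemma~\ref{lemm:block} so that the sets
$\gamma_{ij}(V)$ are pairwise disjoint and miss $\delta$, and so that the
closure of $\gamma_{ij}(V)$ misses $\{q_k\}\times\P^1$ for $k\neq j$.
Fix $\rho$ and $\psi$ for this $V$, as in Section~\ref{sect:klein}. For
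each pair $(i,j)$, glue a separate copy of $(X_0,h_0)$ to $Z$ along the
handle $\gamma_{ij}$. By Proposition~\ref{prop:sum} we get a compact
foliated threefold. Let $X$ be its connected component containing
$\delta$.

Fix $j$ and let $y\in\P^2$ be close to $q_j$. We determine the leaf
through $(y,\infty)$. The curve $\{y\}\times\P^1$ meets only the $j$
handles $\gamma_{1j},\ldots,\gamma_{jj}$. In the coordinates given by one
of them it is $\{u\}\times\P^1$, with $u$ close to $e_2$. The gluing
removes from it the closed disc $\{\rho\le1/2\}$, which lies in the open
disc
$$
D:=(\{u\}\times\P^1)\cap\{\rho<2\}.
$$
The remaining annulus in $D$ is identified with an annulus in the leaf
$L_{u'}$ of the corresponding copy of $X_0$, where $u'=\bar\psi(u)$ is
also close to $e_2$. By Lemma~\ref{lemm:block}, this leaf has no other
points in the gluing region, and
$$
L_{u'}\cap X_0^\circ\simeq
\big((\{u'\}\times\P^1)\cap\{\rho>1/2\}\big)\setminus\{(u',x_*)\}.
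$$
The map $\psi$ identifies the right side with
$D\setminus\{\psi(u',x_*)\}$, compatibly with the gluing. Since
$(u',x_*)\notin V$, we have $\rho(u',x_*)>2$, so that $\psi(u',x_*)$ lies
in the disc which was removed.

Thus the effect of the gluing on $\{y\}\times\P^1$ is to delete exactly
one point from each of $j$ disjoint discs. The leaf through $(y,\infty)$
is therefore the complement of $j$ points in $\P^1$. It remains to take
for $U_j$ the saturation of a small neighborhood of $(q_j,\infty)$ in $X$.
\end{proof}

\begin{rema}
For $n\ge3$ the leafwise Poincar\'e metric (set equal to zero on
nonhyperbolic leaves) vanishes on $U_0\cup U_1\cup U_2$ and is positive on
$U_3$. Hence its local weights cannot all be plurisubharmonic, in contrast
with the K\"ahler case \cite{br-psh}.
\end{rema}

\section{Rational curves}
\label{sect:rat}

In Section~\ref{sect:const} we obtained families of rational curves with
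trivial normal bundle which sweep out a nondense open set. However, those
threefolds contain many other rational curves, coming from lines in
$\P^2$. In dimension four one can avoid this. The following manifolds are
compact quotients of open subsets of a flag variety, of the kind studied
in \cite{GW} and \cite{KLP}; we give a direct argument.

\begin{prop}
\label{prop:four}
There exists a compact connected complex fourfold $X$ with a foliation by
curves such that
\begin{itemize}
\item every rational curve in $X$ is a leaf, with trivial normal bundle;
\item the union of the rational curves is open, nonempty and not dense.
\end{itemize}
\end{prop}

\begin{proof}
Let $W$ be the space of functions $F(v)=\sum F_{ij}v_i\bar v_j$ on $\C^2$,
with $F_{ij}\in\C$. The group $G={\rm PSL}_2(\C)$, viewed as a real Lie
group, acts on $W$ by complex linear maps. So it acts by biholomorphisms
on $\P(W)\times\P^1$. Let $S\subset\P(W)$ be the compact set of classes
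$[\,|l|^2\,]$, where $l$ is a nonzero linear form. The set
$$
\Omega:=\{([F],[v])\,:\,F(v)\neq0,\ [F]\notin S\}
$$
is open and $G$-invariant.

Use the coordinate $z=v_1/v_2$. The fiber of $\Omega\ra\P^1$ over $\infty$
consists of the classes of
$$
F=(z-p)(\bar z-q)+s,\qquad (p,q,s)\in\C^3,\quad (q,s)\neq(\bar p,0).
$$
The element $z\mapsto\lambda z+\mu$ of the stabilizer of $\infty$ acts by
$$
(p,q,s)\mapsto(\lambda p+\mu,\ \bar\lambda q+\bar\mu,\ |\lambda|^2s).
$$
A unique translation makes $p=0$, and then a unique dilation $\lambda>0$
makes $|q|^4+|s|^2=1$. Hence there is a $G$-equivariant homeomorphism
$$
\Omega\simeq G\times_{{\rm U}(1)}\{|q|^4+|s|^2=1\}.
$$
So $\Omega$ is connected, and $G$ acts on it properly and cocompactly.
Let $\Gamma\subset G$ be the fundamental group of a closed oriented
hyperbolic $3$-manifold. Then $X:=\Gamma\backslash\Omega$ is a compact
connected fourfold, foliated by the images of the fibers of
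$\Omega\ra\P(W)$.

For $([F],[v])\in\Omega$, the class $[F]$ has a unique representative with
$F(v)=|v_1|^2+|v_2|^2$. Thus the pullback of $\mathcal O_{\P(W)}(-1)$ to
$\Omega$ is topologically trivial. A nonconstant holomorphic map
$\P^1\ra X$ lifts to $\Omega$. The projection of the lift to $\P(W)$ has
degree zero, so it is constant. The rational curves in $X$ are therefore
exactly the images of the curves $\{[F]\}\times\P^1$ for which $F$ has no
zeros on $\P^1$. The stabilizer in $\Gamma$ of such a curve acts freely on
it and is thus trivial. So the image is a smooth leaf with trivial normal
bundle.

Having no zeros is an open condition on $F$, satisfied by $|z|^2+1$. On
the other hand, $F=z$ is not in $S$ and has winding number one along
$|z|=1$, so that every nearby $F$ has a zero. This gives a nonempty open
subset of $X$ which meets no rational curve.
\end{proof}

\begin{rema}
In all our examples the compact leaves which fill an open set are
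rational. We do not know whether compact leaves of positive genus can
fill a nonempty open set while noncompact leaves fill another.
\end{rema}

\end{document}
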